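\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gap}{gap}

\title{The Bose--Burton theorem for random matroids\\ has a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bose--Burton theorem says that the largest $PG(t-1,q)$-free subsets of $PG(n-1,q)$ are the complements of the flats of corank $t-1$. We determine when this remains true inside a random set of points of density $p$, for every prime power $q$ and every $t\geq2$. We find the sharp threshold and the limiting probability throughout the critical window. A threshold was previously known only for $q=t=2$, the case of sum-free sets, by work of Balogh, Morris and Samotij \cite{bms1} and of Bushaw, Collares Neto, Morris and Smith \cite{bcms}.
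\end{abstract}

\section{Introduction}

Fix a prime power $q$ and an integer $t\geq2$. Let $\cP$ be the set of \textit{points} of $PG(n-1,q)$, that is, of one-dimensional subspaces of $\F_q^n$. By a \textit{matroid} we mean a subset of $\cP$. A \textit{flat} of \textit{rank} $j$, or \textit{corank} $n-j$, is the set of points in a $j$-dimensional subspace. It has $k_j=(q^j-1)/(q-1)$ points. A matroid is \textit{$PG(t-1,q)$-free}, or just \textit{free}, if it contains no flat of rank $t$. Its \textit{critical number} is the least corank of a flat that it misses. We write $\cH$ for the set of flats of corank $t-1$ and put
\[N=|\cP|=k_n,\qquad h=k_{n-t+1},\qquad k=k_t.\]
Each $H\in\cH$ has $h$ points and meets every flat of rank $t$. Hence every matroid of critical number at most $t-1$ is free.

\begin{thm}[Bose--Burton, \cite{bb}]
\label{thm:bb}
For $n\geq t$, the largest free subsets of $\cP$ are exactly the sets $\cP\setminus H$ with $H\in\cH$.
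\end{thm}

We ask for which $p$ this theorem survives when $\cP$ is replaced by the random matroid $R$ that contains each point independently with probability $p$. Let $\ex(R)$ be the largest size of a free subset of $R$, and let
\[b(R)=\max_{H\in\cH}|R\setminus H|,\]
so that $\ex(R)\geq b(R)$. We say that $R$ has the \textit{Bose--Burton property} if every largest free subset of $R$ has critical number at most $t-1$.

Theorem \ref{thm:bb} is the geometric counterpart of Tur\'an's theorem, and the corresponding question for graphs has a long history. Babai, Simonovits and Spencer \cite{bss} proved that the largest triangle-free subgraphs of $G(n,1/2)$ are bipartite with high probability, and asked how sparse the random graph may be. Brightwell, Panagiotou and Steger \cite{bps} reached polynomially small densities, for cliques of every size. DeMarco and Kahn \cite{dk1,dk2} found the threshold up to a constant factor. The constant was determined by Hoshen and Samotij \cite{hs} and Hoshen, Samotij and Zhukovskii \cite{hsz}.

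For matroids, the transference theorems of Conlon and Gowers \cite{cg}, Schacht \cite{sch} and Samotij \cite{sam} give approximate results, with an error of $o(pN)$ points. Exact results are available when $q=t=2$, where the free sets are the sum-free subsets of $\F_2^n$. Balogh, Morris and Samotij \cite{bms1} found the order of the threshold in this case, and Bushaw, Collares Neto, Morris and Smith found the constant.

\begin{thm}[\cite{bcms}]
For $q=t=2$, the Bose--Burton property has a sharp threshold at $p=\sqrt{2\log N/N}$.
\end{thm}

To our knowledge, the threshold was not known for any other pair $(q,t)$, even up to a constant factor. We determine it for all pairs. Set
\[\mu=q^{(n-t)(t-1)}p^{k-1},\qquad \lambda_0=ph\,e^{-\mu},\qquad \lambda_1=ph\,(1+\mu)e^{-\mu}.\]

\begin{thm}
\label{thm:main}
Fix $q$ and $t\geq2$, and let $p=p(n)\leq1$ satisfy $pN/n\to\infty$. Then
\begin{enumerate}[(i)]
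\item $\ex(R)=b(R)$ with probability $e^{-\lambda_0}+o(1)$,
\item $R$ has the Bose--Burton property with probability $e^{-\lambda_1}+o(1)$,
\item if $\lambda_0$ tends to a finite limit $\lambda$, then $\ex(R)-b(R)$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{enumerate}
\end{thm}

Substituting for $\mu$ gives the threshold explicitly.

\begin{cor}
Fix $q$, $t\geq2$ and $\epsilon>0$, and let
\[p^*=\left(\frac{k-t}{k-1}\cdot\frac{n\log q}{q^{(n-t)(t-1)}}\right)^{1/(k-1)}.\]
The probability of the Bose--Burton property tends to $1$ if $p\geq(1+\epsilon)p^*$, and to $0$ if $n/N\ll p\leq(1-\epsilon)p^*$.
\end{cor}

\begin{rem}
The two transitions are distinct. The one in $(i)$ occurs at $\mu=\log(ph)+O(1)$, and the one in $(ii)$ at $\mu=\log(ph)+\log n+O(1)$. Between them, some largest free subset has critical number at most $t-1$, but others do not. Some lower bound on $p$ is needed, since a matroid with at most $n-t$ points lies in a proper flat and, if its points are independent, misses a hyperplane.
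\end{rem}

We prove Theorem \ref{thm:main} in three ranges of $p$. Section \ref{sec:large} treats $\mu>6t\log N$. As in \cite{bms1,bcms}, we combine a stability theorem with Janson's inequality. Section \ref{sec:mid} treats the intermediate range, which contains both transitions. There a union bound over $\cH$ loses too much, and we show instead that the identity of the best flat is asymptotically independent of the local structure of $R$. Section \ref{sec:small} treats $pN\leq N^{1/4}$. By passing to subsequences, we may assume that $p$ stays in one range and that $\lambda_0$ and $\lambda_1$ have limits in $[0,\infty]$.

\section{Proof of main theorem for large $p$}
\label{sec:large}

All asymptotics are for $n\to\infty$, logarithms are natural, and \textit{whp} means with probability $1-o(1)$. Implicit constants may depend on $q$, $t$ and other fixed parameters.

We have $h=(q^{1-t}+o(1))N$ and $|\cH|\leq N^{t-1}$. There are $\Theta(N^t)$ flats of rank $t$, and a flat of rank $j\leq t$ lies in $O(N^{t-j})$ of them. Put $\alpha=(t-1)/(k-1)$. For $j\geq2$, the ratio $(k_j-1)/(j-1)$ is the average of $q,q^2,\ldots,q^{j-1}$, so it increases strictly with $j$. Thus $\alpha\leq\frac12$, and we can fix $\gamma\in(0,\alpha)$ such that
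\begin{equation}
\label{eq:balance}
\alpha(k_j-1)<j-1-\gamma\qquad\text{for }2\leq j\leq t-1.
\end{equation}
Note that $\mu=\Theta((pN^\alpha)^{k-1})$, and that $\mu\geq1$ implies $p\geq N^{-\alpha}$.

Besides Chernoff bounds, we use two standard inequalities for a random set whose elements are chosen independently; see \cite[Chapters 6 and 8]{as}. \textit{Harris's inequality} says that an increasing event and a decreasing event are negatively correlated. \textit{Janson's inequality} says that the random set contains no member of a given family with probability at most $e^{-m+\Delta}$. Here $m$ is the expected number of members it contains, and $\Delta$ is the expected number of pairs of distinct intersecting members it contains.

\subsection{Cone construction}

A \textit{cone} is a subset of $\F_q^n$ closed under multiplication by non-zero scalars. We write $\delta(Y)=|Y|/q^n$ for $Y\subseteq\F_q^n$.

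\begin{defn}
For a cone $Y$ and a vector $v$, let $Y_v$ be the cone $Y+\F_qv$. Let $\phi_j(Y)$ be the probability that $a_1v_1+\cdots+a_jv_j\notin Y$ for all non-zero $a\in\F_q^j$, where $v_1,\ldots,v_j$ are independent uniform vectors.
\end{defn}

For $q=2$, passing from the complement of $Y$ to the complement of $Y_v$ is the doubling construction used by Tidor \cite{tidor}. We need a counting version of the fact that it lowers the rank of the forbidden flat. Conditioning on $v_1$ gives
\begin{equation}
\label{eq:cone}
\phi_j(Y)=\E_v\bigl[1_{v\notin Y}\,\phi_{j-1}(Y_v)\bigr]\qquad\text{for }j\geq2.
\end{equation}

\begin{lem}
\label{thm:count}
Let $0\leq\zeta\leq1$ and $j\geq1$. If $Y$ is a cone with $\delta(Y)\leq(1-\zeta)q^{1-j}$, then $\phi_j(Y)\geq\zeta^j$.
\end{lem}

\begin{proof}
We have $\phi_1(Y)=1-\delta(Y)\geq\zeta$. Since $\delta(Y_v)\leq q\delta(Y)$, the result follows from \eqref{eq:cone} by induction.
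\end{proof}

\begin{prop}
\label{thm:dense}
For every $\epsilon>0$ there is $\eta>0$ such that the following holds for large $n$. If $E\subseteq\cP$ has at least $N-h-\eta N$ points and contains at most an $\eta$-fraction of the flats of rank $t$, then $|E\cap H|\leq\epsilon N$ for some $H\in\cH$.
\end{prop}

\begin{proof}
It suffices to consider a sequence of such sets with $n\to\infty$ and $\eta\to0$, and to find $H$ with $|E\cap H|=o(N)$. Let $Y$ be the cone of non-zero vectors that span points outside $E$, and write $\delta=\delta(Y)$. Then $\delta\leq q^{1-t}+o(1)$ and $\phi_t(Y)=o(1)$. Lemma \ref{thm:count} gives $\delta=q^{1-t}+o(1)$.

Put $f(v)=\delta(Y\cap(Y+v))$, so that $\delta(Y_v)\leq q\delta-f(v)$. Fix $\zeta\in(0,1)$. If $f(v)\geq\zeta$ and $n$ is large, then $\delta(Y_v)\leq(1-\zeta/2)q^{2-t}$, and hence $\phi_{t-1}(Y_v)\geq(\zeta/2)^{t-1}$. By \eqref{eq:cone}, the vectors $v\notin Y$ with $f(v)\geq\zeta$ have density $o(1)$. As $\zeta$ is arbitrary and $\E_vf(v)=\delta^2$, we obtain
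\begin{equation}
\label{eq:closed}
\E_v\bigl[1_Y(v)f(v)\bigr]=\delta^2-o(1).
\end{equation}

Fix a non-trivial additive character $\psi$ of $\F_q$ and let $\hat Y(\xi)=\E_u[1_Y(u)\psi(\xi\cdot u)]$. Averaging over the non-zero multiples of $u$ shows that
\begin{equation}
\label{eq:hyperplane}
\hat Y(\xi)=\delta-\frac q{q-1}\,\delta(Y\setminus\xi^\perp).
\end{equation}
The left side of \eqref{eq:closed} is $\sum_\xi\hat Y(\xi)^3$, and $\sum_\xi\hat Y(\xi)^2=\delta$ by Parseval's identity. Therefore
\[\sum_\xi\hat Y(\xi)^2\bigl(\delta-\hat Y(\xi)\bigr)=o(1),\]
and all terms are non-negative. Let $\Gamma=\{\xi:\hat Y(\xi)\geq\delta/2\}$. It follows that $\hat Y(\xi)=\delta-o(1)$ on $\Gamma$ and that $\sum_{\xi\notin\Gamma}\hat Y(\xi)^2=o(1)$. By Parseval's identity again, $|\Gamma|\geq1/\delta-o(1)>q^{t-2}$.

Thus $\Gamma$ contains $t-1$ independent vectors. Let $H$ be their orthogonal complement. By \eqref{eq:hyperplane} we have $\delta(Y\setminus H)=o(1)$. Since $\delta(H)=\delta+o(1)$, this gives $\delta(H\setminus Y)=o(1)$, as required.
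\end{proof}

\subsection{Stability in the random matroid}

We transfer Proposition \ref{thm:dense} to $R$ by the usual container argument. The following is a form of \cite[Theorem 2.2]{bms2}; see also \cite{st}.

\begin{thm}[\cite{bms2}]
\label{thm:containers}
For all $k$ and $c,\eta>0$ there is $K$ with the following property. Consider a $k$-uniform hypergraph with $N$ vertices and $m>0$ edges, and let $\tau\in(0,1)$. Suppose that for $1\leq\ell\leq k$, every $\ell$ vertices lie in at most $c\tau^{\ell-1}m/N$ edges. Then each vertex set $T$ with $|T|\leq K\tau N$ can be assigned a set $E(T)$ containing at most $\eta m$ edges, so that every independent set $B$ satisfies $T\subseteq B\subseteq T\cup E(T)$ for some such $T$.
\end{thm}

\begin{prop}
\label{thm:sparse}
Fix $\epsilon>0$ and suppose that $\mu\to\infty$. Then whp every largest free subset $B$ of $R$ satisfies $|B\cap H|\leq\epsilon pN$ for some $H\in\cH$.
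\end{prop}

\begin{proof}
Take $\eta$ from Proposition \ref{thm:dense} applied with $\epsilon/4$. Consider the hypergraph of flats of rank $t$, and let $\tau=N^{-\alpha}=o(p)$. A set of $\ell$ points of rank $j\leq t$ has $\ell\leq k_j$, so $\alpha(\ell-1)\leq j-1$. It therefore lies in $O(N^{t-j})=O(\tau^{\ell-1}N^{t-1})$ edges, and Theorem \ref{thm:containers} applies.

We define a bad event for each $T$. If $|E(T)|<N-h-\eta N$, it is the event that $R$ has at least $p(N-h)-\eta pN/2$ points in $E(T)\setminus T$. Otherwise, choose $H$ with $|E(T)\cap H|\leq\epsilon N/4$, and take the event that $R$ has at least $\epsilon pN/2$ points in $(E(T)\cap H)\setminus T$. Either event has probability $e^{-\Omega(pN)}$ and is independent of the event $T\subseteq R$. Since
\[\sum_Tp^{|T|}\leq\sum_{i\leq K\tau N}\binom Nip^i=e^{o(pN)},\]
whp no $T\subseteq R$ has its bad event. Also $|T|=o(pN)$, and whp $b(R)\geq p(N-h)-o(pN)$. Hence the set $T$ of any largest free subset $B$ is of the second kind, and $|B\cap H|\leq\epsilon pN$.
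\end{proof}

\subsection{Completions}

\begin{defn}
Let $H\in\cH$ and $x\in H$. A \textit{completion} of $x$ is a set $U\setminus\{x\}$, where $U$ is a flat of rank $t$ with $U\cap H=\{x\}$. It is \textit{present} if it is contained in $R$. Let $d(x)$ be the number of present completions of $x$. The completions of a set $S\subseteq H$ are those of its points, and $\nu(S)$ is the largest number of pairwise disjoint present completions of $S$.
\end{defn}

These notions depend on $H$, which will be clear from the context. Both $d(x)$ and $\nu(S)$ are determined by $R\setminus H$. A completion spans $U$, so it determines $x$. The completions of $x$ correspond to the complements of $H/x$ in $\F_q^n/x$. There are $q^{(n-t)(t-1)}$ of them, so $\E\,d(x)=\mu$. Any one point lies in an $O(1/N)$-fraction of them.

For $Q\subseteq\cP$, define
\[\gap_Q(H)=b(Q)-|Q\setminus H|=\max_{H'\in\cH}\bigl(|Q\cap(H\setminus H')|-|Q\cap(H'\setminus H)|\bigr),\]
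and write $\gap=\gap_R$. Let $B$ be a largest free subset of $R$, let $H\in\cH$, and put $S=B\cap H$. Then $B$ omits a point from each present completion of $S$, so
\begin{equation}
\label{eq:trade}
0\leq\ex(R)-b(R)\leq|S|-\nu(S)-\gap(H).
\end{equation}
We therefore need to bound the probability that $\nu(S)\leq|S|$. We use maximal disjoint families, as in \cite[Section 8.4]{as}.

\begin{lem}
\label{thm:janson}
There is a constant $K_1$ such that, if $1\leq m\leq\mu$ and $S\subseteq H$ has $s$ points, then
\[\Pr[\nu(S)\leq s]\leq\Bigl(em\exp\Bigl(-m+K_1m^2\Bigl(N^{-\gamma}+\frac s{pN}\Bigr)\Bigr)\Bigr)^s.\]
\end{lem}

\begin{proof}
We first estimate the expected number of intersecting pairs of present completions of $S$. Let the two flats meet in rank $j$, and recall that $p\geq N^{-\alpha}$. If the completions belong to the same point, then $2\leq j\leq t-1$. By \eqref{eq:balance}, these pairs contribute
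\[O\bigl(s\mu N^{t-j}p^{k-k_j}\bigr)=O\Bigl(\frac{s\mu^2}{N^{j-1}p^{k_j-1}}\Bigr)=O(s\mu^2N^{-\gamma}).\]
If they belong to different points, then the intersection of the flats misses $H$ and $1\leq j\leq t-1$. These pairs contribute
\[O\bigl(s^2\mu N^{t-1-j}p^{k-1-k_j}\bigr)=O\Bigl(\frac{s^2\mu^2}{pN\cdot N^{j-1}p^{k_j-1}}\Bigr)=O\Bigl(\frac{s^2\mu^2}{pN}\Bigr).\]

Now mark each completion of $S$ independently with probability $m/\mu$, and call it \textit{active} if it is marked and present. If $\nu(S)\leq s$, then a maximal disjoint family of active completions has at most $s$ members. Fix a disjoint family of $i\leq s$ completions, with union $W$. It is such a maximal family exactly when its members are active and no completion disjoint from $W$ is active. These two events are independent. We apply Janson's inequality to the second, regarding each mark as an extra element of its completion. Its probability is at most
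\[\exp\Bigl(-sm\bigl(1-O(s/N)\bigr)+O\Bigl(sm^2N^{-\gamma}+\frac{s^2m^2}{pN}\Bigr)\Bigr).\]
The probabilities of the first event sum, over all families, to at most $\sum_{i\leq s}(sm)^i/i!\leq(em)^s$.
\end{proof}

From now on we fix a small $\epsilon>0$, depending only on $q$ and $t$. Call a pair $(H,S)$ \textit{cheap} if $H\in\cH$, $S\subseteq R\cap H$, $1\leq|S|\leq\epsilon pN$ and $\nu(S)\leq|S|$. Let $w_s$ be the expected number of cheap pairs with $|S|=s$.

\begin{prop}
\label{thm:cheap}
There is a constant $K_2$ such that, if $\mu\geq1$ and $n$ is large, then for each $s$ one of the following holds:
\begin{enumerate}[(i)]
\item $w_s\leq N^{-2}$,
\item $\mu\leq6t\log N$ and $w_s\leq N^{t-1}(K_2\lambda_0\log N/s)^s$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $1\leq s\leq\epsilon pN$. Put $u=pN/s$, so that $1/\epsilon\leq u\leq N$, and take $m=\min\{\mu,6t\log u\}$. For small $\epsilon$ and large $n$ we have $K_1m^2(N^{-\gamma}+1/u)\leq1$. Since $\binom hsp^s\leq(eu)^s$, Lemma \ref{thm:janson} gives
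\[w_s\leq N^{t-1}\bigl(e^3ume^{-m}\bigr)^s.\]
If $m=6t\log u$, then $e^3ume^{-m}\leq u^{-3t}$ for small $\epsilon$. The function $(pN/s)^s$ increases on $1\leq s\leq pN/e$, so $u^s\geq pN\geq N^{1/2}$. Thus $w_s\leq N^{t-1-3t/2}\leq N^{-2}$. Otherwise $m=\mu\leq6t\log N$, and $(ii)$ follows from $N=O(h)$.
\end{proof}

\subsection{Proof of main theorem}

\begin{thm}
If $\mu>6t\log N$, then whp $R$ has the Bose--Burton property.
\end{thm}

\begin{proof}
By Proposition \ref{thm:cheap}, whp there is no cheap pair. Let $B$ be a largest free subset of $R$, and take $H$ from Proposition \ref{thm:sparse}. If $B\cap H$ were non-empty, then $(H,B\cap H)$ would be cheap by \eqref{eq:trade}. So $B$ misses $H$.
\end{proof}

The Bose--Burton property implies $\ex(R)=b(R)$. Since $\lambda_0,\lambda_1\to0$ in this range, Theorem \ref{thm:main} follows here.

\section{Proof of main theorem for intermediate $p$}
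\label{sec:mid}

Throughout this section we assume that $pN>N^{1/4}$ and $\mu\leq6t\log N$. In particular, $p\leq N^{-\alpha+o(1)}$. Put $L=\lceil\log^2N\rceil$ and $g=\log^3N$, and let $\cO_H$ be the event that $\gap(H)\leq g$.

\subsection{The optimal flat}

We first show that one flat is much better than all the others. Control of near-optimal cuts plays the same role for graphs in \cite{bps,dk2,hsz}, and combining it with Harris's inequality is an idea of DeMarco and Kahn \cite{dk2}.

\begin{prop}
\label{thm:unique}
For every $H\in\cH$,
\[\frac1{|\cH|}\leq\Pr[\gap(H)=0]\leq\Pr[\gap(H)\leq2g]\leq\frac{1+o(1)}{|\cH|}.\]
\end{prop}

\begin{proof}
The linear group is transitive on $\cH$ and preserves the law of $R$. Some flat has gap zero, which gives the first inequality. Likewise, $H$ is the only flat with gap zero with probability at most $1/|\cH|$.

Let $\xi=|R\setminus H|$, and call $R$ \textit{typical} if $|\xi-p(N-h)|\leq\sqrt{pN}\log N$. This fails with probability $N^{-\omega(1)}$. For typical $R$, form $R'$ by adding a uniformly random set of $a=\lceil\log^4N\rceil$ points from $\cP\setminus(H\cup R)$.

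Every other flat $H'\in\cH$ has at least $h/2-\xi=\Omega(N)$ points outside $H\cup R$. By the Chernoff bound for the hypergeometric distribution, all these flats receive more than $2g$ new points, except with probability $N^{-\omega(1)}$. If this happens and $\gap(H)\leq2g$, then $H$ is the only flat with gap zero in $R'$.

It remains to compare the laws of $R$ and $R'$. Given a typical value $\xi=i$, the set $R'$ is distributed as $R$ conditioned on $\xi=i+a$. Moreover,
\[\frac{\Pr[\xi=i]}{\Pr[\xi=i+a]}=\prod_{l=i}^{i+a-1}\frac{(l+1)(1-p)}{(N-h-l)p}=\Bigl(1+O\Bigl(\frac{\log N}{\sqrt{pN}}\Bigr)\Bigr)^a=1+o(1).\]
Hence $\Pr[\gap(H)\leq2g]\leq(1+o(1))/|\cH|+N^{-\omega(1)}$. The last term is negligible because $|\cH|\leq N^{t-1}$.
\end{proof}

Let $H^*$ be a flat with gap zero, with ties broken arbitrarily.

\begin{cor}
\label{thm:transfer}
The following hold.
\begin{enumerate}[(i)]
\item Whp $H^*$ is the only flat with gap at most $g$.
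\item Let $\mathcal E_H$ be a property of the pair $(R,H)$ that is invariant under invertible linear maps. Then $\Pr[\mathcal E_{H^*}]=\Pr[\mathcal E_H\mid\cO_H]+o(1)$ for every $H\in\cH$.
\item Let $W\subseteq\cP$ have bounded size, and let $\mathcal D$ be a decreasing event determined by $R\setminus H$. Then
\[\Pr[W\subseteq R,\ \mathcal D\mid\cO_H]\leq(1+o(1))\,p^{|W|}\Pr[\mathcal D].\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $Z$ count the flats with gap at most $g$. Then $Z\geq1$ and $\E Z=1+o(1)$, so $\E[Z1_{Z\geq2}]=o(1)$. This gives $(i)$. It also shows that $\Pr[\mathcal E_{H^*}]$ is within $o(1)$ of
\[\sum_{H'\in\cH}\Pr[\mathcal E_{H'}\cap\cO_{H'}]=\E Z\cdot\Pr[\mathcal E_H\mid\cO_H],\]
which gives $(ii)$.

For $(iii)$, condition on $R\cap H$. The event $\cO_H\cap\{W\subseteq R\}$ is then increasing in $R\setminus H$. Harris's inequality gives
\[\Pr[\cO_H,\ W\subseteq R,\ \mathcal D]\leq p^{|W|}\Pr[\gap_{R\cup W}(H)\leq g]\Pr[\mathcal D].\]
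Adding or removing one point changes the gap by at most one. So the middle factor is at most $\Pr[\gap(H)\leq2g]=(1+o(1))\Pr[\cO_H]$.
\end{proof}

\subsection{Points with few completions}

\begin{lem}
\label{thm:overlap}
Let $x\in H$, and let $W\subseteq\cP\setminus H$ have bounded size. Then $\sum_Cp^{|C\setminus W|}=O(N^{-\gamma})$, where $C$ ranges over the completions of $x$ that meet $W$ but are not contained in $W$.
\end{lem}

\begin{proof}
Let $j$ be the rank of $\{x\}\cup(C\cap W)$, so that $2\leq j\leq t$. There are $O(N^{t-j})$ completions with a given $j$. Those with $j=t$ contribute $O(p)$, and $\gamma<\alpha$. If $j<t$, then $|C\setminus W|\geq k-k_j$, so the contribution is at most
\[N^{t-j-\alpha(k-k_j)+o(1)}=N^{\alpha(k_j-1)-(j-1)+o(1)}.\]
Now apply \eqref{eq:balance}.
\end{proof}

The next proposition shows that conditioning on $\cO_H$ has asymptotically no effect on the local events that concern us, although $\cO_H$ has polynomially small probability.

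\begin{prop}
\label{thm:local}
Fix $r\geq1$ and $j\in\{0,1\}$. Uniformly over distinct $x_1,\ldots,x_r\in H$,
\[\Pr\bigl[x_i\in R\text{ and }d(x_i)\leq j\text{ for all }i\ \big|\ \cO_H\bigr]=(1+o(1))\Bigl(\frac{\lambda_j}h\Bigr)^r.\]
\end{prop}

\begin{proof}
Write $S=\{x_1,\ldots,x_r\}$, and note that $\lambda_j/h=p(1+j\mu)e^{-\mu}$.

\textbf{Upper bound.} Let $\mathcal D$ be the decreasing event that $d(x_i)\leq j$ for all $i$. On $\mathcal D$, a maximal disjoint family of present completions of $S$ has at most $j$ members at each $x_i$. Fix a candidate family. The expected number of present completions of $S$ avoiding its union is $r\mu-O(\mu/N)$. By Lemma \ref{thm:overlap}, the expected number of intersecting pairs is $O(\mu N^{-\gamma})$. By Janson's inequality, none of these completions is present with probability at most $e^{-r\mu+o(1)}$. Summing over the candidates gives
\[\Pr[\mathcal D]\leq(1+j\mu)^re^{-r\mu+o(1)}.\]
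Now apply Corollary \ref{thm:transfer} $(iii)$ with $W=S$.

\textbf{Lower bound.} Let $I\subseteq\{1,\ldots,r\}$. For $i\in I$ in increasing order, choose a completion $C_i$ of $x_i$ that avoids the span of $S$ and the earlier choices. This span has $O(1)$ points, so a $(1-o(1))$-fraction of the completions is available at each step. Let $W=\bigcup_{i\in I}C_i$ and $W^+=W\cup S$.

The $C_i$ are the only completions of $S$ contained in $W$. Indeed, modulo the span of $S$, their points are non-zero and they span independent subspaces. So a line joining points of two different $C_i$ has no third point in $W^+$. A completion inside $W$ therefore lies in a single $C_i$, and equals it.

Let $\mathcal F$ be the family of sets $C\setminus W$, where $C$ ranges over the other completions of $S$. These sets are non-empty. Put $\rho=p/(1-p)$. Lemma \ref{thm:overlap} and the bound $p\mu=o(1)$ give
\begin{equation}
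\label{eq:weight}
\sum_{F\in\mathcal F}\rho^{|F|}\leq r\mu+o(1).
\end{equation}

Let $R_0=R\setminus W^+$. Let $\mathcal G$ be the family of sets $Q\subseteq\cP\setminus W^+$ such that $\gap_Q(H)\leq|W^+|$ and $Q$ does not contain $L$ disjoint members of $\mathcal F$. By Proposition \ref{thm:unique},
\[\Pr[R_0\in\mathcal G]\geq\Pr[\gap(H)=0]-\frac{(r\mu+1)^L}{L!}\geq(1-o(1))\Pr[\cO_H].\]
For each $Q\in\mathcal G$, delete the union of a maximal disjoint family of members of $\mathcal F$ contained in $Q$, and call the result $Q'$. Then $Q'$ contains no member of $\mathcal F$, and
\[\gap_{Q'\cup W^+}(H)\leq2|W^+|+kL\leq g.\]
The set $Q$ is recovered from $Q'$ and the deleted family. By \eqref{eq:weight}, the total probability of the sets $Q$ with a given image $Q'$ is at most
\[\Pr[R_0=Q']\prod_{F\in\mathcal F}\bigl(1+\rho^{|F|}\bigr)\leq e^{r\mu+o(1)}\Pr[R_0=Q'].\]

Consequently, with probability at least $p^{|W^+|}e^{-r\mu-o(1)}\Pr[\cO_H]$, the set $R_0$ is such an image and $W^+\subseteq R$. In that case $\cO_H$ holds, $S\subseteq R$, and the present completions of $S$ are exactly the $C_i$. These events are disjoint for different choices of $I$ and the $C_i$. For a given $I$, their probabilities sum to at least
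\[(1-o(1))\,p^r\mu^{|I|}e^{-r\mu}\Pr[\cO_H].\]
Take $I=\emptyset$ if $j=0$, and sum over all $I$ if $j=1$.
\end{proof}

For $j\in\{0,1\}$, let $X_j$ be the number of points $x\in R\cap H^*$ with $d(x)\leq j$.

\begin{cor}
\label{thm:poisson}
If $\lambda_j$ has a finite limit, then $X_j$ converges in distribution to a Poisson variable with that mean. If $\lambda_j\to\infty$, then whp $X_j>0$.
\end{cor}

\begin{proof}
By Corollary \ref{thm:transfer} $(ii)$, we may replace $H^*$ by a fixed $H$ and condition on $\cO_H$. By Proposition \ref{thm:local}, the $r$th factorial moment of the count is then $(1+o(1))\lambda_j^r$. The first statement follows by the method of moments, and the second by Chebyshev's inequality.
\end{proof}

\subsection{Disjointness of completions}

It remains to rule out a gain from adding several points of $H^*$ whose completions overlap.

\begin{prop}
\label{thm:disjoint}
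Suppose that $\lambda_0=O(1)$. Then whp the following hold.
\begin{enumerate}[(i)]
\item Every cheap pair $(H,S)$ has $|S|\leq L$.
\item If $(H^*,S)$ is cheap and $d(x)\geq1$ for all $x\in S$, then $d(x)=1$ for all $x\in S$ and $\nu(S)=|S|$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\lambda_0=O(1)$ and $ph\to\infty$, we have $\mu\to\infty$. Proposition \ref{thm:cheap} gives $\sum_{s>L}w_s=o(1)$, which proves $(i)$. Using $(y/s)^s\leq e^y$, it also gives $\sum_sw_s\leq N^c$ for a constant $c$.

Call a present completion of $S$ \textit{tangled} if it meets another present completion of $S$. Fix an integer $J>c/\gamma$ and put $M=2^{2Jk}$.

\textbf{Step 1:} whp no cheap pair has more than $M$ tangled completions.

Suppose that $S$ has more. We build a sequence of present completions of $S$ in $J$ rounds. Let $W$ be the union of the terms so far. It has at most $2Jk$ points, so some tangled completion $C$ is not contained in $W$. If $C$ meets $W$, append $C$. Otherwise, take another present completion $C'$ that meets $C$. Append $C'$ alone if it meets $W$, and append $C$ and then $C'$ if it does not.

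In the resulting sequence, no term is contained in the union of its predecessors. Exactly $J$ terms meet that union, and at most $J$ do not. For fixed $H$ and $S$ with $|S|\leq L$, Lemma \ref{thm:overlap} shows that such a sequence exists with probability
\[O\bigl((L\mu)^J(LN^{-\gamma})^J\bigr)=N^{-\gamma J+o(1)}.\]
This event is increasing, the event $\nu(S)\leq|S|$ is decreasing, and both depend only on $R\setminus H$. By Harris's inequality, the expected number of cheap pairs with $|S|\leq L$ and more than $M$ tangled completions is at most $N^{c-\gamma J+o(1)}=o(1)$. Together with $(i)$, this completes the step.

\textbf{Step 2:} whp no cheap pair $(H^*,S)$ with $|S|\leq M$ has a tangled completion.

By Corollary \ref{thm:transfer} $(ii)$, we may fix $H$ and condition on $\cO_H$. Let $S\subseteq H$ have $s\leq M$ points. Lemma \ref{thm:janson} with $m=\mu$ gives $\Pr[\nu(S)\leq s]=O((\mu e^{-\mu})^s)$. By Lemma \ref{thm:overlap}, the sum of $p^{|C\cup C'|}$ over distinct intersecting completions $C,C'$ of $S$ is $O(\mu N^{-\gamma})$. Apply Corollary \ref{thm:transfer} $(iii)$ with $W=S\cup C\cup C'$. The conditional probability of a counterexample is at most
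\[\sum_{s\leq M}O\bigl((ph\mu e^{-\mu})^s\mu N^{-\gamma}\bigr)=O\bigl(N^{-\gamma}\log^{M+1}N\bigr)=o(1).\]

\textbf{Step 3:} deduction of $(ii)$.

Let $S$ be as in $(ii)$, and let $S'$ be the set of its points that have a tangled completion. By Step 1, $|S'|\leq M$. Each point of $S\setminus S'$ has a present completion disjoint from all the others, so
\[\nu(S')+|S\setminus S'|\leq\nu(S)\leq|S|.\]
If $S'$ were non-empty, then $(H^*,S')$ would be cheap and would have two intersecting present completions, contrary to Step 2. Hence the present completions of $S$ are pairwise disjoint, and $|S|\geq\nu(S)=\sum_{x\in S}d(x)\geq|S|$.
\end{proof}

\subsection{Proof of main theorem}

If $x\in R\cap H^*$ has $d(x)=0$, then $(R\setminus H^*)\cup\{x\}$ is free. So $X_0>0$ implies that $\ex(R)>b(R)$ and that the Bose--Burton property fails. By Corollary \ref{thm:poisson}, this proves Theorem \ref{thm:main} in the present range when $\lambda_0\to\infty$. When $\lambda_0$ is bounded, the theorem follows from Corollary \ref{thm:poisson} and the next statement.

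\begin{thm}
Suppose that $\lambda_0=O(1)$. Then whp $\ex(R)=b(R)+X_0$, and $R$ has the Bose--Burton property if and only if $X_1=0$.
\end{thm}

\begin{proof}
As $\mu\to\infty$, we may assume the conclusions of Proposition \ref{thm:sparse}, Corollary \ref{thm:transfer} $(i)$ and Proposition \ref{thm:disjoint}.

Let $S_0=\{x\in R\cap H^*:d(x)=0\}$. A flat in $\cH$ contains $O(h^2)$ collinear triples. By Proposition \ref{thm:local} and Corollary \ref{thm:transfer} $(ii)$, the set $S_0$ contains one with probability $O(\lambda_0^3/h)+o(1)=o(1)$. Assume that it does not. A flat of rank $t$ inside $(R\setminus H^*)\cup S_0$ would then meet $H^*$ in a single point, which would have a present completion. So this set is free, and $\ex(R)\geq b(R)+X_0$.

Conversely, let $B$ be a largest free subset of $R$. Take $H$ from Proposition \ref{thm:sparse} and put $S=B\cap H$. By \eqref{eq:trade}, either $S$ is empty or $(H,S)$ is cheap. In both cases $\gap(H)\leq|S|\leq L\leq g$, so $H=H^*$. Proposition \ref{thm:disjoint} $(ii)$ rules out $\nu(S\setminus S_0)<|S\setminus S_0|$. Hence \eqref{eq:trade} gives
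\[\ex(R)-b(R)\leq|S|-|S\setminus S_0|\leq X_0.\]

Suppose that $X_1=0$. Then $d(x)\geq2$ on $S$, so $(H^*,S)$ is not cheap by Proposition \ref{thm:disjoint} $(ii)$. Thus $S$ is empty, and $R$ has the Bose--Burton property.

Finally, suppose that $X_1>0$. We have already dealt with $X_0>0$, so assume $X_0=0$. Then $\ex(R)=b(R)$, and some $x\in R\cap H^*$ has exactly one present completion. Let $y$ be a point of that completion. The set $(R\setminus(H^*\cup\{y\}))\cup\{x\}$ is free and has $b(R)$ points, so it is a largest free subset. Any flat of $\cH$ that it misses has gap zero, and so equals $H^*$. But it contains $x\in H^*$. Therefore the Bose--Burton property fails.
\end{proof}

\section{Proof of main theorem for small $p$}
\label{sec:small}

In the last range, $R$ is itself free.

\begin{thm}
If $pN/n\to\infty$ and $pN\leq N^{1/4}$, then $\lambda_0,\lambda_1\to\infty$ and whp $\ex(R)>b(R)$.
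\end{thm}

\begin{proof}
We have $p\leq N^{-3/4}$ and $\alpha\leq\frac12$. Thus $\mu\to0$, and both $\lambda_0$ and $\lambda_1$ are asymptotic to $ph$, which tends to infinity. The expected number of flats of rank $t$ in $R$ is at most $N^{t-3k/4}=o(1)$, since $k\geq2t-1$. The expected number of flats in $\cH$ that miss $R$ is at most $N^{t-1}e^{-ph}=o(1)$. So whp $\ex(R)=|R|>b(R)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
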